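# A short proof of the capacity criterion for critical RWRE on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the log-conductances of a tree form a tree-indexed random walk whose increments have mean zero and finite, positive variance. Pemantle and Peres proved that the resulting random walk in random environment (RWRE) is transient when the tree has positive capacity in gauge $n^{-1/2}$, and recurrent under either of two hypotheses stronger than zero capacity. We give a short, elementary proof of their theorem by estimating the expected effective conductance. The proof needs no fluctuation theory, boundary crossing estimates or symmetrization of trees. It also shows that zero capacity alone implies recurrence, so the criterion is exact on every tree.

*Keywords:* tree, random environment, effective conductance, capacity, target percolation.

*Subject classification:* Primary 60K37. Secondary 60G50, 60J45.

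## 1. Introduction

The type of simple random walk on a tree is decided by a capacity: by Lyons (1990), the walk is transient exactly when the tree has positive capacity in gauge $n^{-1}$. Which gauge takes over when the transition probabilities are random but unbiased? A theorem of Pemantle and Peres (1995) points to $n^{-1/2}$. Our purpose is to prove that theorem by a much shorter route.

Let $\Gamma$ be a locally finite tree with root $\rho$, in which every vertex has a child. Write $|\sigma|$ for the distance from $\rho$ to $\sigma$, and $\Gamma_n$ for the set of vertices at distance $n$. Write $\tau\le\sigma$ when $\tau$ lies on the path from $\rho$ to $\sigma$. Label the vertices $\sigma\ne\rho$ by independent copies $X(\sigma)$ of a real random variable $X$, and give the edge joining $\sigma$ to its parent the conductance

$$e^{S(\sigma)},\qquad\text{where } S(\sigma)=\sum_{\rho<\tau\le\sigma}X(\tau).\tag{1.1}$$

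The RWRE leaves each vertex along an edge chosen with probability proportional to its conductance.

Lyons and Pemantle (1992) determined the type of this walk away from a critical case. When $\mathbf EX=0$, that case includes all trees of subexponential growth. Assuming also finite variance, Pemantle and Peres (1995, Theorem 2.1) showed that positive capacity in gauge $n^{-1/2}$ implies transience, and that zero Hausdorff measure in this gauge implies recurrence. They also deduced recurrence from

$$\sum_{n\ge1} n^{-1/2}|\Gamma_n|^{-1}=\infty,\tag{1.2}$$

subject to the growth restriction

$$\sum_{n\ge1} n^{-3/2}\log|\Gamma_n|<\infty.\tag{1.3}$$

For a *spherically symmetric* tree, where the degree of $\sigma$ depends only on $|\sigma|$, condition (1.2) is equivalent to zero capacity. They conjectured that (1.3) is superfluous for these trees.

Their proof, which is the only earlier one we know, studies exceptional rays of $S$. For transience it finds a ray along which $S$ eventually stays above an increasing curve, using an integral test for random walk conditioned to stay positive. Recurrence under (1.2) and (1.3) requires a second integral test, proved by rearranging pieces of trajectories. It also requires the domination theorem of Pemantle and Peres (1994) and two further comparison inequalities for percolation.

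We work instead with the total resistance $R_n$ of a path of length $n$. The estimates needed for $1/R_n$ follow from the fact that $\mathbf E\log R_n$ has order $\sqrt n$. Transience then comes from one explicit flow. Both recurrence criteria come from one induction, whose only input about the environment is the bound $\mathbf E[1/R_n]=O(n^{-1/2})$.

Several ideas are borrowed.

- Estimating $\mathbf E[1/R_n]$ through the increments of $\mathbf E\log R_n$ is the method of Molchan (1999), developed in discrete time by Aurzada and Guillotin-Plantard (2015).
- Treating $1/R_n$ as a survival probability goes back to Lyons (1992). Ruin probabilities play this role for other walks on polynomial trees in Collevecchio, Huynh and Kious (2019) and Collevecchio, Kious and Sidoravicius (2020). Our second moment calculation is a smoothed form of the one in Section 5 of Pemantle and Peres (1995).
- The induction descends from the upper bound for Bernoulli percolation in Lyons (1992); see also Marchal (1998). Pemantle and Peres (1995, Section 4) combined induction with Jensen's inequality, but the convexity they needed restricted either the tree or the target set.

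The new step is to redistribute resistance along a path (Lemma 4.2). After this, Jensen's inequality can be applied in the edge conductances, where concavity holds for every tree.

Section 2 states the theorem. Section 3 treats a single path, and Section 4 contains the induction. The theorem is proved in Section 5. Section 6, which is not needed for that proof, derives the target percolation conjecture of Pemantle and Peres as a by-product.

## 2. Statements of results

We use the following terminology.

1. A *ray* is an infinite self-avoiding path from $\rho$, and $\partial\Gamma$ is the compact space of rays. For two vertices or rays $\xi,\eta$, the last vertex their paths have in common is $\xi\wedge\eta$. A *cutset* is a set of vertices meeting every ray.

2. A *gauge* is a positive nonincreasing function $\phi$ on $\{0,1,2,\dots\}$. The tree has *zero Hausdorff measure* in gauge $\phi$ if $\sum_{\sigma\in\Pi}\phi(|\sigma|)$ can be made arbitrarily small by a choice of cutset $\Pi$.

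3. The *energy* of a probability measure $\mu$ on $\partial\Gamma$ and the *capacity* of $\Gamma$ are
$$I_\phi(\mu)=\iint\frac{d\mu(\xi)\,d\mu(\eta)}{\phi(|\xi\wedge\eta|)},\qquad \operatorname{Cap}_\phi=\frac1{\inf_\mu I_\phi(\mu)}.$$
On the diagonal the integrand is $\lim_n1/\phi(n)$. Using probability measures on $\Gamma_N$ instead defines $\operatorname{Cap}_{\phi,N}$.

4. "Gauge $n^{-1/2}$" means $\phi(n)=(n+1)^{-1/2}$. The shift affects neither zero capacity nor zero Hausdorff measure.

The energy of the projection of $\mu$ to $\Gamma_N$ is continuous in $\mu$ and increases to $I_\phi(\mu)$. Since the probability measures on $\partial\Gamma$ form a compact space,

$$\operatorname{Cap}_{\phi,N}\downarrow\operatorname{Cap}_\phi\qquad\text{as }N\to\infty.\tag{2.1}$$

**Theorem 2.1 (proved in Section 5).** *Consider the RWRE defined by (1.1), where $\mathbf EX=0$ and $0<\mathbf EX^2<\infty$.*

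*(i) If $\Gamma$ has positive capacity in gauge $n^{-1/2}$, the walk is almost surely transient.*

*(ii) If this capacity is zero, the walk is almost surely recurrent.*

*(iii) The capacity is zero whenever $\Gamma$ has zero Hausdorff measure in gauge $n^{-1/2}$, and whenever (1.2) holds. For spherically symmetric $\Gamma$, it is zero if and only if (1.2) holds.*

**Remarks.**

1. This contains all three parts of Theorem 2.1 of Pemantle and Peres (1995), without the hypothesis (1.3). Their auxiliary theorems on boundary crossing are neither used nor reproved.

2. The assumption $\mathbf EX^2>0$ is tacit in their statement, and (i) is false without it. Our proofs of (ii) and (iii) also cover $X\equiv0$.

We use the series and parallel laws and three other textbook facts about networks; see Lyons and Peres (2016, Chapter 2). Given positive conductances on $\Gamma$, attach a new vertex $\rho'$ to $\rho$ by a unit resistor. This edge has *level* $0$, and the edge entering $\sigma$ has level $|\sigma|$. Let $R(\sigma)\ge1$ be the sum of the resistances on the path from $\rho'$ to $\sigma$. Let $\mathcal C_N\le1$ be the effective conductance from $\rho'$ to $\Gamma_N$.

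- **Transience criterion.** The sequence $\mathcal C_N$ decreases to a limit $\mathcal C$, and the walk is transient if and only if $\mathcal C>0$.
- **Thomson's principle.** With the minimum taken over probability measures on $\Gamma_N$,
$$\frac1{\mathcal C_N}=\min_\mu\sum_{\xi,\eta\in\Gamma_N}\mu(\xi)\mu(\eta)R(\xi\wedge\eta).\tag{2.2}$$
The sum is the energy of the unit flow that delivers mass $\mu(\xi)$ to each $\xi$. The formula holds for any positive resistance at level $0$.
- **Dirichlet's principle.** The effective conductance of a finite network is the minimum of $\sum_e c(e)\,df(e)^2$ over potentials $f$ equal to $1$ at the source and $0$ at the sinks. It is therefore an increasing, homogeneous, concave function of the conductances $c(e)$.

## 3. Estimates for the resistance of a path

Let $X$ be as in Theorem 2.1. Let $S_n$ be a random walk with $S_0=0$, increments distributed as $X$, and natural filtration $\mathcal F_n$. Put

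$$R_n=\sum_{k=0}^ne^{-S_k},\qquad Y_n=\log R_n,\qquad p_n=\mathbf E\frac1{R_n},\qquad q_n(s)=\mathbf E\frac{e^s}{e^s+R_n}.$$

In the network (1.1), $R(\sigma)$ is distributed as $R_{|\sigma|}$. The letter $C$ denotes positive constants that depend only on the law of $X$ and may change from line to line.

**Lemma 3.1.**

*(i) For $n\ge0$ and $s\ge0$, we have $q_n(s)\le C(1+s)(n+1)^{-1/2}$. In particular, $p_n\le 2q_n(0)\le C(n+1)^{-1/2}$.*

*(ii) $\limsup_n\sqrt n\,p_n>0$.*

*(iii) For $N\ge1$ and $0\le k\le N$,*
$$\mathbf E\Big[R_k\,\big(\mathbf E[R_N^{-1}\mid\mathcal F_k]\big)^2\Big]\le \frac{C\sqrt{k+1}}N.$$

**Proof.** We have $\max(0,-S_n)\le Y_n\le\log(n+1)+\max_{k\le n}|S_k|$. Doob's $L^2$ inequality and the central limit theorem give

$$\mathbf EY_n\le C\sqrt n,\qquad \liminf_n\ n^{-1/2}\,\mathbf EY_n>0.\tag{3.1}$$

Let $h(u)=\log(1+e^u)$, so that $q_n(s)=\mathbf Eh'(s-Y_n)$. Take $X$ independent of the walk. Splitting off the first step shows that $R_{n+1}$ is distributed as $1+e^{-X}R_n$, that is,

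$$Y_{n+1}\overset{d}{=}h(Y_n-X).\tag{3.2}$$

*(i)* The function $h''=h'(1-h')$ is even, and $|h'''|\le h''$. Hence $h''(u+z)\ge e^{-|z|}h''(u)$, and Taylor's formula gives

$$h(u+z)\ge h(u)+zh'(u)+\big(e^{-|z|}-1+|z|\big)h''(u).$$

Set $\delta=\mathbf E\big[e^{-|X|}-1+|X|\big]>0$. Since $h$ is increasing, $h(u)\ge u$ and $\mathbf EX=0$, we obtain from (3.2)

$$\mathbf Eh(Y_{k+1}-s)\ \ge\ \mathbf Eh(Y_k-s-X)\ \ge\ \mathbf Eh(Y_k-s)+\delta\,q_k'(s).$$

Sum over $k$, using $Y_0=0$ and $h'\le1$. For every $s$ this gives

$$\delta\sum_{k=0}^nq_k'(s)\le\mathbf Eh(Y_{n+1}-s)-h(-s)\le\mathbf EY_{n+1}.$$

Also $q_k(0)=\mathbf E[1/(1+R_k)]\le2\,\mathbf E[R_k/(1+R_k)^2]=2q_k'(0)$, because $R_k\ge1$. As $q_k(s)$ decreases in $k$, it follows for $s\ge0$ that

$$(n+1)\,q_n(s)\le\sum_{k=0}^n\Big(2q_k'(0)+\int_0^sq_k'(t)\,dt\Big)\le\frac{2+s}{\delta}\,\mathbf EY_{n+1}.$$

Now apply (3.1).

*(ii)* By (3.2), the identity $h(u)=u+h(-u)$ and Fubini's theorem,

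$$\mathbf EY_{n+1}-\mathbf EY_n=\mathbf Eh(X-Y_n)=\int_{-\infty}^\infty\mathbf P(X>s)\,q_n(s)\,ds.$$

Fix $b>0$. Use $q_n(s)\le e^sp_n$ for $s\le b$, and part (i) for $s>b$, to get

$$\sqrt n\,(\mathbf EY_{n+1}-\mathbf EY_n)\le e^b\sqrt n\,p_n+C\int_b^\infty(1+s)\,\mathbf P(X>s)\,ds.$$

The last integral tends to $0$ as $b\to\infty$, since $\mathbf EX^2<\infty$. If $\sqrt n\,p_n$ tended to $0$, the increments of $\mathbf EY_n$ would therefore be $o(n^{-1/2})$. This would contradict (3.1).

*(iii)* Since $R_k\le R_N$, the left side is at most $p_N$. By (i), this settles the case $k>N/2$.

Suppose $k\le N/2$. The variable $R'=\sum_{j=k}^Ne^{-(S_j-S_k)}$ is independent of $\mathcal F_k$ and distributed as $R_{N-k}$. Moreover $2R_N\ge R_k+e^{-S_k}R'$ and $Y_k+S_k\ge0$. Thus

$$\mathbf E[R_N^{-1}\mid\mathcal F_k]\le\frac{2\,q_{N-k}(Y_k+S_k)}{R_k}\le\frac{C(1+Y_k+S_k)}{R_k\sqrt N}.$$

It remains to show that $\mathbf E[(1+Y_k+S_k)^2/R_k]\le C\sqrt{k+1}$. The quantity $(1+Y_k)^2/R_k=(1+Y_k)^2e^{-Y_k}$ is at most $2$, so we need only bound $\mathbf E[S_k^2/R_k]$. For each $j$,

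$$\mathbf E\frac{S_{j+1}^2}{R_{j+1}}\le\mathbf E\frac{S_{j+1}^2}{R_j}=\mathbf E\frac{S_j^2}{R_j}+p_j\,\mathbf EX^2.$$

Summing over $j<k$ and using (i) gives $\mathbf E[S_k^2/R_k]\le C\sqrt k$. $\square$

## 4. Random networks on trees

In this section the i.i.d. labels may have any law. Call a network on $\Gamma$ *path-determined* if, for each $n\ge1$, the resistance of the edge entering $\sigma\in\Gamma_n$ is a fixed measurable function, with values in $(0,\infty)$, of the $n$ labels on the path to $\sigma$. The edge at level $0$ still has resistance $1$. The network (1.1) is an example. Let $\mathcal F_\sigma$ be generated by the labels on the path to $\sigma$, so that $\mathcal F_\rho$ is trivial.

**Proposition 4.1.** *Let $\phi$ be a strictly decreasing gauge. If a path-determined network satisfies $\mathbf E[1/R(\sigma)]\le\phi(|\sigma|)$ for all $\sigma$, then for every $N$,*
$$\mathbf E\,\mathcal C_N\le8\operatorname{Cap}_{\phi,N}.$$

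Applying Jensen's inequality to the actual conductances would lose too much, since their means may be infinite. The next lemma supplies substitutes with the right means. Fix $N$, and consider only vertices of level at most $N$.

**Lemma 4.2.** *Under the hypothesis of Proposition 4.1, there are bounded $\mathcal F_\sigma$-measurable vectors $v(\sigma)=(v_0(\sigma),\dots,v_N(\sigma))$ with positive entries such that:*

*(a) $\mathbf E[v(\tau)\mid\mathcal F_\sigma]=v(\sigma)$ whenever $\sigma\le\tau$;*

*(b) $\sum_{j\le|\sigma|}1/v_j(\sigma)\le R(\sigma)$ for every $\sigma$;*

*(c) $\sum_{j\le k}1/v_j(\rho)\ge1/(4\phi(k))$ for $0\le k\le N$.*

**Proof.** Put $A_j=\phi(j)^{-1/2}$, $A_{-1}=0$ and $a_j=A_j-A_{j-1}>0$. Choose a path $\rho=\xi_0,\xi_1,\dots,\xi_N$ from the root to $\Gamma_N$ passing through $\sigma$, and define

$$v_j(\sigma)=\frac1{a_j}\,\mathbf E\bigg[\sum_{i=0}^N\frac{a_i}{R(\xi_{\max(i,j)})}\ \bigg|\ \mathcal F_\sigma\bigg].$$

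The network is path-determined and the labels are i.i.d., so this does not depend on the path chosen. Property (a) follows.

Let $k=|\sigma|$ and $j\le k$. Keeping only the terms with $i\le k$ gives $v_j(\sigma)\ge A_k/(a_jR(\sigma))$. Taking reciprocals and summing over $j\le k$ proves (b).

Finally, $\mathbf E[1/R(\xi_i)]\le A_i^{-2}$, and $a_i/A_i^2\le1/A_{i-1}-1/A_i$ for $i\ge1$. Therefore

$$v_j(\rho)\le\frac1{a_j}\Big(\frac1{A_j}+\sum_{j<i\le N}\frac{a_i}{A_i^2}\Big)\le\frac2{a_jA_j}.$$

Hence $1/v_j(\rho)\ge a_jA_j/2\ge(A_j^2-A_{j-1}^2)/4$, and summing proves (c). $\square$

**Proof of Proposition 4.1.** Suppose two tree networks have effective conductances $x$ and $y$, and share only an initial path of resistance $t$, where $tx,ty<1$. Beyond that path their conductances are $x/(1-tx)$ and $y/(1-ty)$. By the series and parallel laws, their union has conductance

$$J_t(x,y)=\frac{x+y-2txy}{1-t^2xy},$$

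which is increasing in $x$ and in $y$. We have

$$x+y-2txy\ \le\ J_t(x,y)\ \le\ x+y-txy.\tag{4.1}$$

The first inequality holds because the numerator is nonnegative and the denominator lies in $(0,1]$. The second follows from $1-tJ_t(x,y)=(1-tx)(1-ty)/(1-t^2xy)$.

For nonempty $L\subseteq\Gamma_N$, consider the union of the paths from $\rho'$ to the vertices of $L$. Let $\mathcal C(L)$ be its effective conductance from $\rho'$ to $L$. Let $G(L;v)$ be the same quantity when every edge of level $j$ is given conductance $v_j$ instead, for $0\le j\le N$. We claim that

$$\mathbf E[\mathcal C(L)\mid\mathcal F_\sigma]\le2\,G(L;v(\sigma))\qquad\text{whenever }\sigma\le\xi\text{ for all }\xi\in L.\tag{4.2}$$

We use induction on $|L|$. For a given $L$ it suffices to treat the deepest such $\sigma$. Indeed, $G(L;\cdot)$ is concave, so (a) and Jensen's inequality carry (4.2) from that vertex to each of its ancestors. Let $\sigma$ be this deepest vertex, and put

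$$R=R(\sigma),\qquad r=\sum_{j\le|\sigma|}\frac1{v_j(\sigma)}.$$

By (b), $r\le R$.

If $|L|=1$, then $L=\{\sigma\}$ and $\mathcal C(L)=1/R\le1/r=G(L;v(\sigma))$.

Otherwise, choose a child of $\sigma$ leading to $L$. Let $L_1$ be the part of $L$ reached through that child, and let $L_2=L\setminus L_1$. Both sets are nonempty, and their networks share exactly the path to $\sigma$. Thus $\mathcal C(L)=J_R(\mathcal C(L_1),\mathcal C(L_2))$, and $\mathcal C(L_1)$ and $\mathcal C(L_2)$ are independent given $\mathcal F_\sigma$.

Denote their conditional means by $2x_1$ and $2x_2$. By the induction hypothesis, $x_i\le G_i:=G(L_i;v(\sigma))<1/r$. Using first the upper bound and then the lower bound in (4.1),

$$\begin{aligned}
\mathbf E[\mathcal C(L)\mid\mathcal F_\sigma]&\le2x_1+2x_2-4Rx_1x_2\\
&\le2(x_1+x_2-2rx_1x_2)\\
&\le2J_r(x_1,x_2)\\
&\le 2J_r(G_1,G_2)=2\,G(L;v(\sigma)).
\end{aligned}$$

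This proves (4.2).

Taking $L=\Gamma_N$ and $\sigma=\rho$ gives $\mathbf E\,\mathcal C_N\le2\,G(\Gamma_N;v(\rho))$. By (c) and Thomson's principle, $G(\Gamma_N;v(\rho))\le4\operatorname{Cap}_{\phi,N}$. $\square$

## 5. Critical RWRE: proof of the criterion

We return to the network (1.1), and let $\phi(n)=(n+1)^{-1/2}$.

**Proof of Theorem 2.1.**

*(i)* Let $\mu$ be a probability measure on $\Gamma_N$ of least energy $I_\phi$. Define

$$\nu(\xi)=\frac{\mu(\xi)}{R(\xi)},\qquad M=\sum_{\xi\in\Gamma_N}\nu(\xi),\qquad\mathcal E=\sum_{\xi,\eta\in\Gamma_N}\nu(\xi)\nu(\eta)R(\xi\wedge\eta).$$

Thomson's principle, applied to $\nu/M$, gives $M^2\le\mathcal C_N\,\mathcal E$. By the Cauchy–Schwarz inequality,

$$p_N^2=(\mathbf EM)^2\le\mathbf E\,\mathcal C_N\cdot\mathbf E\,\mathcal E.$$

Given $\mathcal F_{\xi\wedge\eta}$, the variables $R(\xi)$ and $R(\eta)$ are independent and identically distributed. Lemma 3.1(iii) therefore yields

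$$\mathbf E\,\mathcal E\le\frac CN\sum_{\xi,\eta}\mu(\xi)\mu(\eta)\sqrt{|\xi\wedge\eta|+1}=\frac C{N\operatorname{Cap}_{\phi,N}}.$$

Hence $\mathbf E\,\mathcal C_N\ge C^{-1}Np_N^2\operatorname{Cap}_\phi$. By Lemma 3.1(ii) and bounded convergence, $\mathbf E\,\mathcal C>0$.

Changing finitely many labels multiplies all the conductances by factors bounded away from $0$ and $\infty$. So $\{\mathcal C>0\}$ is a tail event, and Kolmogorov's zero-one law shows that it has probability one.

*(ii)* By Lemma 3.1(i), $p_n\le C\phi(n)$. This also holds when $X\equiv0$, since then $p_n=1/(n+1)$. Proposition 4.1 for the gauge $C\phi$, together with (2.1), gives

$$\mathbf E\,\mathcal C\le8C\operatorname{Cap}_\phi=0.$$

Thus $\mathcal C=0$ almost surely.

*(iii)* These deterministic facts are standard; we include the arguments. Let $\mu$ be a probability measure on $\partial\Gamma$, and write $\mu(\sigma)$ for the mass of the rays through $\sigma$. Given a cutset $\Pi$, discard each vertex that has a strict ancestor in $\Pi$, so that every ray meets $\Pi$ exactly once. Then

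$$1=\Big(\sum_{\sigma\in\Pi}\mu(\sigma)\Big)^2\le\sum_{\sigma\in\Pi}\frac{\mu(\sigma)^2}{\phi(|\sigma|)}\cdot\sum_{\sigma\in\Pi}\phi(|\sigma|)\le I_\phi(\mu)\sum_{\sigma\in\Pi}\phi(|\sigma|).$$

So zero Hausdorff measure forces $I_\phi(\mu)=\infty$ for every $\mu$.

Next,

$$I_\phi(\mu)=\sum_{n\ge0}\big(\sqrt{n+1}-\sqrt n\big)\sum_{\sigma\in\Gamma_n}\mu(\sigma)^2\ \ge\ \sum_{n\ge0}\frac{\sqrt{n+1}-\sqrt n}{|\Gamma_n|}.$$

The last series diverges exactly when (1.2) holds. On a spherically symmetric tree, the uniform measure gives equality. $\square$

## 6. Application to target percolation

Keep the i.i.d. labels, with any law, and fix measurable sets $B_n\subseteq\mathbf R^n$. Write $\rho\leftrightarrow\sigma$ if, for each $1\le n\le|\sigma|$, the first $n$ labels on the path to $\sigma$ form a point of $B_n$. Write $\rho\leftrightarrow\partial\Gamma$ if this holds for all vertices of some ray. Let $p(|\sigma|)=\mathbf P(\rho\leftrightarrow\sigma)$. We may assume that $p$ is positive, since otherwise almost surely no ray survives.

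This setting includes the target percolations of Pemantle and Peres (1995). Their Conjecture 1 asserts that $\mathbf P(\rho\leftrightarrow\partial\Gamma)>0$ requires positive capacity in gauge $p$. Proposition 4.1 gives a quantitative form of it.

**Corollary 6.1.** *For every tree and every target percolation, $\mathbf P(\rho\leftrightarrow\partial\Gamma)\le8\operatorname{Cap}_p$.*

**Proof.** Fix $\epsilon>0$. Give the edge entering $\sigma\ne\rho$ resistance $\epsilon$ if $\rho\leftrightarrow\sigma$, and $1/\epsilon$ otherwise. This network is path-determined, and $\mathbf E[1/R(\sigma)]\le p(|\sigma|)+\epsilon$. Proposition 4.1 therefore applies with the strictly decreasing gauge $\phi_\epsilon(n)=p(n)+\epsilon(1+2^{-n})$.

On the event $\{\rho\leftrightarrow\partial\Gamma\}$ we have $\mathcal C_N\ge1/(1+N\epsilon)$. Hence

$$\mathbf P(\rho\leftrightarrow\partial\Gamma)\le8(1+N\epsilon)\operatorname{Cap}_{\phi_\epsilon,N}.$$

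Let $\epsilon\to0$, and then let $N\to\infty$ using (2.1). $\square$
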